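\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Zero-Error Non-Adaptive Group Testing: A Sharp Threshold for the Optimality of Individual Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When exactly $k$ out of $n$ individuals are infected, $n-1$ individual tests identify them all. We determine, to first order, the population size from which a zero-error non-adaptive design can do better. The recent proofs of the Erd\H{o}s--Frankl--F\"uredi conjecture answer this question for disjunct designs, but for general designs they locate the threshold only between about $k^2/4$ and $k^2$. We close this gap: $n-1$ tests are necessary whenever $n\le(1-o(1))k^2$, which matches the construction from affine planes. The threshold stays at $(1+o(1))k^2$ if the decoder may return any fixed number of false positives. Both results follow from a structural theorem. For fixed $\ell$, every design with $m$ tests and at least $m+\ell$ individuals contains $\ell$ individuals that are disguised simultaneously by a single set of $(1+o(1))\sqrt m$ others. Thus the worst-case cost of disguising several individuals is asymptotically that of disguising one.
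\end{abstract}

\section{Introduction}

In group testing, which goes back to Dorfman \cite{Dorfman}, we seek the $k$ infected members of a population of size $n$. A test is applied to a pool of individuals and reports whether the pool contains an infected one. Pooling saves many tests when infections are rare, and none when they are common. Locating the boundary between these two situations is one of the basic questions of the subject \cite{DuHwang,AJS}.

The answer depends on the model. We work with the following one.
\begin{itemize}
\item Testing is \emph{non-adaptive} and \emph{noiseless}.
\item The number $k$ of infected individuals is \emph{known exactly}.
\item Recovery is \emph{zero-error}: the design must succeed for every infected set of size $k$. No restriction is placed on the decoder.
\end{itemize}
Designs with this property are called \emph{$k$-separable}. Testing all but one of the individuals on their own gives a $k$-separable design with $n-1$ tests. We ask how large $n$ must be before a single further test can be saved. For adaptive testing, this is the question behind the conjecture of Hu, Hwang and Wang \cite{HHW}.

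We use the notion of disguise from the converse method of Gebhard et al.\ \cite{Gebhard} for sparsity-constrained group testing with small error probability, which builds on \cite{Aldridge,Coja}. An individual is \emph{disguised} if each of its tests contains another infected individual. Recovery fails once a disguised infected individual can be exchanged with a disguised uninfected one. To find such individuals in an arbitrary design, the authors of \cite{Gebhard} delete small tests, expose the infections in rounds, show that overlaps between tests can only help, and average over the population. These steps have loose analogues in our proof for the zero-error problem. Here we may choose the infected set, but we have only $k$ infections to spend, and both individuals of the exchange must be disguised within this one budget.

\subsection{Related Work}

Table~\ref{tab} summarises the known thresholds. A design is \emph{$k$-disjunct} if no $k$ individuals disguise another one. This is stronger than being $k$-separable, and amounts to the success of one particular decoder.

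\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
Requirement & Reference & Individual testing is optimal for $n$ up to\\
\hline\hline
$k$-disjunct & \cite{SG} & $0.864\,k^2$\\
$k$-disjunct & \cite{HuangLiu} & $(1-o(1))k^2$\\
$k$-disjunct & \cite{HuZhang} & $(k+1)^2$\\
At most $k$ infected & \cite{HuZhang} with \cite{KS} & $k^2$\\
\hline
Exactly $k$ infected & \cite{HuangLiu} with \cite{ChenHwang} & $(1/4-o(1))k^2$\\
Exactly $k$ infected & Theorem~\ref{thm_exact} & $(1-o(1))k^2$\\
Exactly $k$ infected, $O(1)$ false positives & Theorem~\ref{thm_list} & $(1-o(1))k^2$\\
\hline
\end{tabular}
\caption{Zero-error non-adaptive group testing. In every row, affine planes beat individual testing from $n=(1+o(1))k^2$ on.}
\label{tab}
\end{table}

\begin{itemize}
\item \underline{Disjunct designs.} Erd\H{o}s, Frankl and F\"uredi \cite{EFF} conjectured that a $k$-disjunct design with more individuals than tests has at least $(k+1)^2$ tests. Bassalygo had obtained $\binom{k+2}{2}$ (see \cite{DR}). Small values of $k$ were treated in \cite{HuangHwang,ChenHwang}, and Shangguan and Ge \cite{SG} reached $\frac{15+\sqrt{33}}{24}k^2$. In October 2026, Huang and Liu \cite{HuangLiu} proved the asymptotic form of the conjecture and Hu and Zhang \cite{HuZhang} proved the exact form. These two papers are the closest to ours.
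\item \underline{At most $k$ infected.} A design that identifies every set of size \emph{at most} $k$ is $(k-1)$-disjunct \cite{KS}, so the results above settle this variant to first order. Hsiao \cite{Hsiao} showed that one test can be saved with $k^2+k$ tests when $k$ is a prime power, and that this is best possible for $k=2,3$.
\item \underline{Exactly $k$ infected.} The preceding reduction compares infected sets of different sizes, and is not available here. Chen and Hwang \cite{ChenHwang} showed that a $2d$-separable design becomes $d$-disjunct after adding at most one test. With \cite{HuangLiu}, this shows that $n-1$ tests are necessary for $n\le(1/4-o(1))k^2$. We know of no better bound.
\item \underline{False positives.} Designs in which no $k$ individuals disguise $\ell$ others are called list-disjunct. They are closely related to selectors, and for $\ell\le k$ they exist with $O((k^2/\ell)\ln n)$ tests \cite{DGV}.
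\end{itemize}

The factor $4$ in the third item has a simple source. An exchange needs two disguised individuals, and treating them separately leaves only $k/2$ infections for each.

\subsection{Contributions}

Informally, we prove the following.
\begin{itemize}
\item {\bf (Exact recovery -- Theorem~\ref{thm_exact})} The optimal number of tests is $n-1$ for $k<n\le(1-\eps)k^2$, and is smaller for $n\ge(1+\eps)k^2$.
\item {\bf (Recovery with false positives -- Theorem~\ref{thm_list})} If a fixed number $t$ of false positives is allowed, the optimal number of tests is $n-t-1$ up to the same threshold, and is smaller beyond it.
\item {\bf (Simultaneous disguise -- Theorem~\ref{thm_disguise})} In any design with $m$ tests and at least $m+\ell$ individuals, some $(1+\eps)\sqrt m+O(1)$ individuals disguise $\ell$ others at once.
\end{itemize}

The case $\ell=1$ of the last statement is the theorem of Huang and Liu \cite{HuangLiu}, and we claim no novelty for it. The new content is that the leading constant does not depend on $\ell$. In particular, for fixed $\ell$, a list-disjunct design with at most $(1-\eps)k^2$ tests has at least $n-\ell+1$ tests. This contrasts with the factor $1/\ell$ in the bound of \cite{DGV}, which lowers the threshold to $o(k^2)$ once $\ell$ grows faster than $\ln k$.

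Several ingredients are adapted from elsewhere. The deletion of an individual of large degree is Bassalygo's argument. Our exposure process is analysed in the manner of the Caro--Wei bound \cite{Wei}. The extremal conditioning in Lemma~\ref{lem_blocks} is the device used to find spread subfamilies in \cite{ALWZ}. Lemma~\ref{lem_hom} is a variant of weak regularity \cite{FK} and correlation rounding \cite{RT}. The only substantial result that we use without proof is the fractional form of the Frankl--R\"odl--Pippenger theorem (Theorem~\ref{thm_kahn}).

\section{Fundamentals of Zero-Error Group Testing}

\subsection{General Notation}
A design is a bipartite graph $\cG$ between a set $V$ of $n$ individuals and a set $F$ of $m$ tests. We write $\partial x$ for the tests containing $x\in V$, and $\partial a$ for the members of $a\in F$. A set $K\subseteq V$ \emph{meets} the test $a$ if $K\cap\partial a\neq\emptyset$. If $K$ is the infected set, then the positive tests are exactly those that $K$ meets. We write $\|\cdot\|_{\rm F}$ for the Frobenius norm of a matrix.

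\subsection{Pooling Schemes}\label{sec_schemes}
Two schemes give all the upper bounds that we need.

\subsubsection{Individual testing}
Set aside $t+1$ individuals and test each of the others alone. If $k$ tests are positive, the infected set is known. Otherwise, the positive individuals and the untested ones form a list of size at most $k+t$ that contains the infected set.

\subsubsection{Affine planes}
Let $q>k$ be a prime and let $1\le j\le q$. Take the $q^2$ points of the affine plane of order $q$ as tests and $q^2+j$ of its lines as individuals, and test all further individuals alone. For $n\ge q^2+j$ this uses $n-j$ tests. A line has $q>k$ points and shares at most one with any other line. Hence every uninfected individual lies in a negative test, and recovery is exact.

\subsection{Disguised individuals}
We say that $K\subseteq V$ \emph{disguises} $x$ if $x\notin K$ and $K$ meets every test in $\partial x$. The following is the exchange argument of \cite{Gebhard,Coja} in worst-case form.

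\begin{claim}\label{claim_swap}
Suppose that $n\ge k+\ell-1$ and that a set of at most $k-1$ individuals disguises $\ell$ distinct individuals. Then there are $\ell$ infected sets of size $k$ that give the same test results and whose union has size $k+\ell-1$.
\end{claim}
\begin{IEEEproof}
Let $x_1,\dots,x_\ell$ be disguised by $K$. Enlarge $K$ to size $k-1$ without using any $x_i$. Each of the sets $K\cup\{x_i\}$ meets exactly the tests that $K$ meets.
\end{IEEEproof}

\section{The Threshold for Individual Testing}

\subsection{Model}
For $t\ge0$ and $n>k+t$, let $m_t(n,k)$ be the least number of non-adaptive tests from which, for every infected set of size $k$, a decoder can produce a list of at most $k+t$ individuals containing that set. Thus $m_0(n,k)$ is the least number of tests of a $k$-separable design. Individual testing gives $m_t(n,k)\le n-t-1$.

\subsection{Results}

\begin{theorem}\label{thm_exact}
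For every $\eps\in(0,1)$ and all sufficiently large $k$,
\[
m_0(n,k)=n-1\quad\text{if } k<n\le(1-\eps)k^2,\qquad\qquad m_0(n,k)\le n-2\quad\text{if } n\ge(1+\eps)k^2 .
\]
\end{theorem}

This is the case $t=0$ of the next result.

\begin{theorem}\label{thm_list}
Fix an integer $t\ge0$ and $\eps\in(0,1)$. For all sufficiently large $k$ and all $n>k+t$,
\[
m_t(n,k)\ge\min\{n-t-1,\ (1-\eps)k^2\}.
\]
Moreover, $m_t(n,k)\le n-t-2$ if $n\ge(1+\eps)k^2$.
\end{theorem}

The converse rests on the following statement about arbitrary designs.

\begin{theorem}\label{thm_disguise}
For every integer $\ell\ge1$ and every $\eps>0$ there is a constant $C$ with the following property. In every design with $m$ tests and $n\ge m+\ell$ individuals, some set of at most $(1+\eps)\sqrt m+C$ individuals disguises at least $\ell$ individuals.
\end{theorem}

The hypothesis $n\ge m+\ell$ cannot be weakened, as individual testing with $\ell-1$ untested individuals shows. Affine planes show that the leading constant $1$ is best possible.

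\subsubsection{Overview of proofs}
Theorem~\ref{thm_list} follows quickly from Theorem~\ref{thm_disguise}, and an induction reduces the latter to designs without small tests or individuals of large degree. For those designs, Section~\ref{sec_core} proceeds as follows.
\begin{itemize}
\item We prune the design so that any two individuals share boundedly many tests.
\item For a constant fraction of the individuals $x$, a random exposure process disguises $x$ with about $\sqrt m$ infections, and is unlikely to use any prescribed individuals.
\item By conditioning this process, we turn it into a fractional disguise of $x$ that can be rounded without loss.
\item We draw $x_1,\dots,x_\ell$ from a subpopulation on which these fractional disguises are nearly uncorrelated. Their normalised \emph{product} is then a fractional disguise of all the $x_i$, of total weight still about $\sqrt m$. Rounding it completes the proof.
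\end{itemize}

\subsection{From disguises to test counts: Proof of Theorems \ref{thm_exact} and \ref{thm_list}}
Suppose that a design has $m\le n-t-2$ and $m\le(1-\eps)k^2$ tests. Apply Theorem~\ref{thm_disguise} with $\ell=t+2$ and with $\eps/2$ in place of $\eps$. Then $t+2$ individuals are disguised by a set of size at most
\[
(1+\eps/2)\sqrt{1-\eps}\;k+C\le(1-\eps^2/4)k+C\le k-1
\]
for large $k$. By Claim~\ref{claim_swap}, some vector of test results forces the decoder to list $k+t+1$ individuals. This proves the lower bound.

For large $k$, the prime number theorem provides a prime $q>k$ with $t+2\le q$ and $q^2+t+2\le(1+\eps)k^2$. The second scheme of Section~\ref{sec_schemes} with $j=t+2$ gives the upper bound. Theorem~\ref{thm_exact} follows on taking $t=0$ and recalling that $m_0(n,k)\le n-1$. \hfill$\blacksquare$

\subsection{Removing small tests and large degrees: Proof of Theorem \ref{thm_disguise}}

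\begin{proposition}\label{prop_core}
Fix $\ell\ge1$ and $\eps\in(0,1/10]$. Let $m$ be sufficiently large and put $s=\sqrt m$. Suppose that $\cG$ has $m$ tests and $n=m+\ell$ individuals, that every test has at least two members, and that every individual lies in at most $2s$ tests. Then some set of at most $(1+(6\ell+11)\eps)s$ individuals disguises $\ell$ individuals.
\end{proposition}

We prove this in Section~\ref{sec_core}. To deduce Theorem~\ref{thm_disguise}, apply it with $\min\{1/10,\eps/(6\ell+11)\}$ in place of $\eps$, and choose $C\ge1$ such that it holds for all $m>C$. We use induction on $m$.

If $m\le C$, pick one member from each non-empty test. These at most $m$ individuals disguise all the others, of whom there are at least $\ell$. Now let $m>C$. After deleting individuals, we may assume that $n=m+\ell$.
\begin{itemize}
\item If some test has at most one member, delete it together with that member, if any. The induction hypothesis applies to what remains. The disguised individuals it provides do not lie in the deleted test, so they are disguised in $\cG$.
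\item If some individual $x$ lies in more than $2\sqrt m$ tests, delete $x$ and these tests. The number $m'$ of remaining tests satisfies $\sqrt{m'}\le\sqrt m-1$ and $n-1\ge m'+\ell$. Apply the induction hypothesis and add $x$ to the disguising set.
\end{itemize}
If neither case occurs, Proposition~\ref{prop_core} applies. \hfill$\blacksquare$

\section{Simultaneous Disguise: Proof of Proposition \ref{prop_core}}\label{sec_core}

\subsection{Parameters}
We fix constants in the following order. Let
\[
R=\lceil1/\eps\rceil,\qquad L=2R/\eps .
\]
Let $\alpha=\alpha(\ell R,\eps)\in(0,1)$ be given by Theorem~\ref{thm_kahn}, and put
\[
\eta=\frac\alpha3,\qquad D=\frac1\eps\Big(\frac e\eta\Big)^{2/\eps},\qquad \delta=\frac{\eps^2}{2R^2\ell^2},\qquad \Lambda=\frac{\ell}{\delta^2}\Big(\frac D\delta\Big)^{2\ell}.
\]
Finally, choose $\beta>0$ so small that $\gamma=4\Lambda RLD^{7/2}\beta^{1/4}$ satisfies
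\begin{equation}\label{eq_gamma}
\ell\gamma\,(\eps^{-2}+R\eta^{-2})\le\eps/R .
\end{equation}
All of these depend only on $\ell$ and $\eps$, as do the constants in $O(\cdot)$ and $\Omega(\cdot)$. We take $s$ large; in particular $n\le\frac32s^2$.

For each $x$ and each $a\in\partial x$, fix a \emph{reserve} $\rho(x,a)\in\partial a\setminus\{x\}$. Reserves will be used to meet, one at a time, the few tests that the main argument leaves over.

\subsection{Pruning the design}

\begin{lemma}\label{lem_prune}
There are sets $A_x\subseteq\partial x$ and $P_x\subseteq V\setminus\{x\}$, for $x\in V$, such that:
\begin{itemize}
\item[(i)] $|P_x|\le3\eps s$, and $P_x$ meets every test in $\partial x\setminus A_x$;
\item[(ii)] $|A_x\cap A_v|\le R$ whenever $x\neq v$;
\item[(iii)] $\Gamma_a:=|\{x:a\in A_x\}|\le Ls$ for every test $a$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
Start from $A_x=\partial x$. While some $v\ne x$ lies in more than $R$ tests of $A_x$, put $v$ into $P_x$ and remove those tests from $A_x$. This happens at most $2s/R\le2\eps s$ times, and it ensures (ii). Afterwards,
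\[
\sum_{a\in A_x}(|\partial a|-1)=\sum_{v\ne x}|A_x\cap\partial v|\le Rn .
\]
Hence at most $Rn/(Ls-1)\le\eps s$ tests of $A_x$ have more than $Ls$ members. Remove these from $A_x$ and put their reserves into $P_x$.
\end{IEEEproof}

Let $\sigma_x=\sum_{a\in A_x}1/\Gamma_a$. Each test contributes at most $1$ to $\sum_x\sigma_x$, so this sum is at most $m<n$. By Markov's inequality, the set
\[
X=\{x\in V:\sigma_x\le1+\eps\}
\]
has size at least $\eps n/2$.

\subsection{Disguising one individual by sequential exposure}

\begin{lemma}\label{lem_expose}
For each $x\in X$ there are random sets $K\subseteq V\setminus\{x\}$ and $Z\subseteq A_x$, and a random map $h:A_x\setminus Z\to K$ with $a\in A_{h(a)}$ for all $a\in A_x\setminus Z$, such that:
\begin{itemize}
\item[(i)] with probability at least $\eps/2$, both $|K|\le(1+2\eps)s$ and $|Z|\le2\eps s$;
\item[(ii)] $\PP(T\subseteq K)\le(\eps s)^{-|T|}$ for every $T\subseteq V$.
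\end{itemize}
\end{lemma}
\begin{IEEEproof}
Give each $a\in A_x$ the list $U_a=\{v\ne x:a\in A_v\}$, and call all these tests \emph{open}. In each round, take an open test $a$ whose current list is shortest, breaking ties in a fixed order, and let $p=|U_a|$.
\begin{itemize}
\item If $p<\eps s$, close $a$ and put it into $Z$.
\item Otherwise, choose $v\in U_a$ uniformly at random and add it to $K$. Close every open test $b$ with $v\in U_b$ and set $h(b)=v$. Then erase all members of $U_a$ from all lists.
\end{itemize}
The process stops when no test is open.

Consider the potential $\Phi=\sum_{b\text{ open}}1/(|U_b|+1)$, whose initial value is $\sigma_x$. Every round removes the term $1/(p+1)$ of the test $a$. We check that overlaps with $U_a$ do not increase any other term in expectation. In a round of the second kind, let $b\neq a$ be open, with $|U_b|=p'\ge p$ and $|U_a\cap U_b|=c$. Then $b$ stays open with probability $1-c/p$, so the expected value of its new term is
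\[
\frac{1-c/p}{p'+1-c}\le\frac1{p'+1},
\]
where the inequality is equivalent to $cp\le c(p'+1)$. Thus $\Phi$ drops by at least $1/(p+1)$ in conditional expectation in every round. Writing $\Sigma$ for the sum of $1/(p+1)$ over all rounds, we obtain $\EE[\Sigma]\le\sigma_x\le1+\eps$. By Markov's inequality, $\Sigma\le1+2\eps$ with probability at least $\eps/2$.

On this event, $|Z|\le(\eps s+1)\Sigma\le2\eps s$. The lists $U_a$ used in rounds of the second kind are pairwise disjoint, and there are $|K|\le2s$ such rounds. The sum of $p+1$ over these rounds is therefore at most $n+2s$. By the Cauchy--Schwarz inequality,
\[
|K|^2\le(n+2s)\Sigma\le(1+2\eps)^2s^2 .
\]
This proves (i).

For (ii), note that an individual can join $K$ only in the round in which it is erased. Track the product of $\eps s\cdot\mathbf 1\{v\in K\}$ over those $v\in T$ that have been erased so far. In a round of the second kind, this product is multiplied by a factor with conditional mean $1$, $\eps s/p\le1$ or $0$, according as $U_a$ contains no, one or several members of $T$. So it is a non-negative supermartingale starting at $1$. Its final value is $(\eps s)^{|T|}$ whenever $T\subseteq K$, and (ii) follows.
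\end{IEEEproof}

\subsection{From random disguises to fractional disguises}

To round a fractional disguise without loss, we need that no two tests are usually met by the same individual. Lemma~\ref{lem_expose} does not guarantee this. We therefore group such tests into blocks, which are then treated as single objects.

\begin{lemma}\label{lem_blocks}
For each $x\in X$ there are a set $Q_x\subseteq V\setminus\{x\}$ with $|Q_x|\le6\eps s$, a family $\cB_x$ of disjoint non-empty subsets of $A_x$, called \emph{blocks}, and weights $f_x(v,S)\ge0$ for $v\in V$ and $\emptyset\neq S\subseteq\cB_x$, with the following properties. Every test of $\partial x$ is met by $Q_x$ or lies in a block. If $f_x(v,S)>0$, then $v\ne x$ and every block in $S$ is contained in $A_v$. Moreover, with
\[
f_x(v)=\sum_Sf_x(v,S),\qquad f_x^{B}(v)=\sum_{S\ni B}f_x(v,S),\qquad f_x^{BB'}(v)=\sum_{S\ni B,B'}f_x(v,S),
\]
we have:
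\begin{itemize}
\item[(a)] $\sum_vf_x^B(v)=1$ for every block $B$;
\item[(b)] $\sum_vf_x^{BB'}(v)\le\eta$ for all distinct blocks $B,B'$;
\item[(c)] $f_x(v)\le D/s$ for every $v$;
\item[(d)] $\sum_vf_x(v)\le(1+2\eps)s$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
The set $Z$ of Lemma~\ref{lem_expose} takes at most $2^{2s}$ values. Hence there is a set $Z_0$ with $|Z_0|\le2\eps s$ such that the event
\[
\cE_0=\{Z=Z_0,\ |K|\le(1+2\eps)s\}
\]
has probability at least $(\eps/2)2^{-2s}\ge e^{-2s}$. For a partition $\cP$ of $A_x\setminus Z_0$ and a set $T\subseteq V\setminus\{x\}$, let $\cE(\cP,T)$ be the event that $\cE_0$ holds, $h$ is constant on each part of $\cP$, and $T\subseteq K$. Choose $(\cP,T)$ to maximise
\begin{equation}\label{eq_max}
\PP(\cE(\cP,T))\;\eta^{|\cP|}\,(s/D)^{|T|},
\end{equation}
and write $\cE=\cE(\cP,T)$.

The partition into singletons with $T=\emptyset$ shows that the maximum is at least $(\eta/e)^{2s}$. By Lemma~\ref{lem_expose}(ii), it is at most $(\eps D)^{-|T|}=(\eta/e)^{2|T|/\eps}$. Hence $|T|\le\eps s$. Furthermore, neither merging two parts nor adding an individual to $T$ can increase \eqref{eq_max}. So for distinct parts $B,B'$ and for $v\notin T$,
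\begin{equation}\label{eq_cond}
\PP\big(h(B)=h(B')\mid\cE\big)\le\eta,\qquad\PP(v\in K\mid\cE)\le D/s .
\end{equation}

Let $Q_x$ consist of $P_x$, $T$, and the reserves $\rho(x,a)$ for $a\in Z_0$. Let $\cB_x$ consist of those parts of $\cP$ that are not contained in $A_v$ for any $v\in T$. All tests of $\partial x$ outside these parts are met by $Q_x$. Define $f_x(v,S)$ to be the probability, given $\cE$, that $S$ is exactly the set of blocks that $h$ maps to $v$.

Every block is mapped to exactly one individual, which gives (a). This individual is never in $T$, so \eqref{eq_cond} gives (b) and (c). The bound on $|K|$ in $\cE_0$ gives (d).
\end{IEEEproof}

By (a) and Lemma~\ref{lem_prune}(ii), every block has at most $R$ tests, and every $S$ of positive weight has at most $R$ blocks. In particular,
\begin{equation}\label{eq_R}
\sum_Bf_x^B(v)\le Rf_x(v),\qquad\sum_{B'\ne B}f_x^{BB'}(v)\le Rf_x^B(v).
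\end{equation}

\subsection{Multiplying fractional disguises}

The functions $H_x=sf_x$, for $x\in X$, map $V$ to $[0,D]$. By Lemma~\ref{lem_hom}, there is a set $Y\subseteq X$ with $|Y|\ge e^{-D^2/\beta}|X|=\Omega(s^2)$ such that, for $x$ uniform in $Y$, the covariances $\kappa(v,v')={\rm Cov}(H_x(v),H_x(v'))$ satisfy
\begin{equation}\label{eq_kappa}
\|\kappa\|_{\rm F}\le nD^{3/2}\beta^{1/4}.
\end{equation}
From now on, $x,x',x_1,\dots,x_\ell$ are independent and uniform in $Y$. Define
\[
\bar H(v)=\EE[H_x(v)],\qquad g_x(v)=\frac{H_x(v)}{\bar H(v)+\delta}\in[0,D/\delta],\qquad\bar g(v)=\EE[g_x(v)]=\frac{\bar H(v)}{\bar H(v)+\delta}.
\]

We form a weighted hypergraph whose vertex set is the formal disjoint union of $\cB_{x_1},\dots,\cB_{x_\ell}$. For $v\in V$ and non-empty $S_i\subseteq\cB_{x_i}$, it has an edge $S_1\sqcup\dots\sqcup S_\ell$ with \emph{label} $v$ and weight
\[
\Big(\frac{s}{\bar H(v)+\delta}\Big)^{\ell-1}\prod_{i=1}^\ell f_{x_i}(v,S_i).
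\]
Edges of weight zero are discarded. Each remaining edge has at most $\ell R$ vertices. Its label differs from all the $x_i$, and belongs to every test in every one of its blocks.

Let $W$ be the total weight, $W(B)$ the weight of the edges containing $B$, and $W(B,B')$ the weight of the edges containing both $B$ and $B'$. For distinct $B,B'\in\cB_{x_i}$,
\begin{equation}\label{eq_W}
W(B)=\sum_vf_{x_i}^B(v)\prod_{j\ne i}g_{x_j}(v),\qquad W(B,B')=\sum_vf_{x_i}^{BB'}(v)\prod_{j\ne i}g_{x_j}(v).
\end{equation}
In the same way, using $\bar g\le1$ and Lemma~\ref{lem_blocks}(d),
\begin{equation}\label{eq_total}
\EE[W]=\sum_v\EE[f_x(v)]\,\bar g(v)^{\ell-1}\le(1+2\eps)s .
\end{equation}
So the total weight is no larger than for one individual. It remains to show that nearly every block still has weight close to $1$, and that pairs of blocks still have small weight. We begin with the estimate that controls the variances in \eqref{eq_W}.

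\begin{claim}\label{claim_M}
Let $M(v,v')=\EE\big[\sum_{B\in\cB_x}f_x^B(v)f_x^B(v')\big]$. Then $\Lambda\sum_{v,v'}M(v,v')\,|\kappa(v,v')|\le\gamma s$.
\end{claim}
\begin{IEEEproof}
Let $\pi_a=\PP(a\in A_x)$. By Lemma~\ref{lem_prune}(ii),
\[
\sum_a\pi_a^2=\EE|A_x\cap A_{x'}|\le R+2s/|Y|\le2R .
\]
It matters that this bound does not depend on $\beta$. A block with $f_x^B(v)f_x^B(v')>0$ is contained in $A_x\cap A_v\cap A_{v'}$, and blocks are disjoint. Hence Lemma~\ref{lem_blocks}(c) gives $M(v,v')\le(D/s)^2\sum_{a\in A_v\cap A_{v'}}\pi_a$. For $v\ne v'$ this sum has at most $R$ terms, so by Cauchy--Schwarz and Lemma~\ref{lem_prune}(iii),
\[
\sum_{v\ne v'}M(v,v')^2\le\frac{D^4}{s^4}\,R\sum_a\Gamma_a^2\pi_a^2\le\frac{2R^2L^2D^4}{s^2}.
\]
By \eqref{eq_R} we have $M(v,v)\le R(D/s)^2$, so the diagonal contributes at most $2R^2D^4/s^2$. Thus $\|M\|_{\rm F}\le2RLD^2/s$. The claim follows from Cauchy--Schwarz, \eqref{eq_kappa} and $n\le2s^2$.
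\end{IEEEproof}

Call a block $B$ \emph{deficient} if $W(B)<1-2\eps$. Call a pair of distinct blocks \emph{heavy} if $W(B,B')>2\eta$.

\begin{lemma}\label{lem_bad}
The expected number of deficient blocks plus the expected number of heavy pairs is at most $3\eps s/R$.
\end{lemma}
\begin{IEEEproof}
We treat the means, the variances and the pairs from different individuals in turn.

\emph{Means.} Given $x_i$, the weight of $B\in\cB_{x_i}$ has mean $\mu(B)=\sum_vf_{x_i}^B(v)\bar g(v)^{\ell-1}\le1$. We have $1-\bar g(v)^{\ell-1}\le\ell\delta/(\bar H(v)+\delta)$. With Lemma~\ref{lem_blocks}(a) and \eqref{eq_R}, this gives
\[
\EE\sum_{B\in\cB_{x_i}}(1-\mu(B))\le\sum_v\frac{R\bar H(v)}{s}\cdot\frac{\ell\delta}{\bar H(v)+\delta}\le2R\ell\delta s .
\]
Summing over $i$, the expected number of blocks with $\mu(B)<1-\eps$ is at most $2R\ell^2\delta s/\eps=\eps s/R$. Also, by Lemma~\ref{lem_blocks}(b), the conditional mean of $W(B,B')$ is at most $\eta$ for distinct $B,B'\in\cB_{x_i}$.

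\emph{Variances.} For any fixed non-negative function $w$ on $V$, independence of the $x_j$ yields
\begin{align*}
{\rm Var}\Big(\sum_vw(v)\prod_{j\ne i}g_{x_j}(v)\Big)
&=\sum_{v,v'}w(v)w(v')\Big(\EE[g_x(v)g_x(v')]^{\ell-1}-\big(\bar g(v)\bar g(v')\big)^{\ell-1}\Big)\\
&\le\Lambda\sum_{v,v'}w(v)w(v')\,|\kappa(v,v')| .
\end{align*}
The inequality holds because both bases lie in $[0,(D/\delta)^2]$ and differ by at most $|\kappa(v,v')|/\delta^2$. Condition on $x_i$, take $w=f_{x_i}^B$, and sum over $B$. Claim~\ref{claim_M} gives
\[
\EE\sum_{B\in\cB_{x_i}}{\rm Var}\big(W(B)\mid x_i\big)\le\gamma s .
\]
Next take $w=f_{x_i}^{BB'}$. By \eqref{eq_R} and $f^{BB'}_{x_i}\le f^B_{x_i}$,
\[
\sum_{B'\ne B}f_{x_i}^{BB'}(v)f_{x_i}^{BB'}(v')\le Rf_{x_i}^B(v)f_{x_i}^B(v'),
\]
so the corresponding sum of variances over all pairs in $\cB_{x_i}$ has expectation at most $R\gamma s$.

Now apply Chebyshev's inequality and sum over $i$. Consider the deficient blocks with $\mu(B)\ge1-\eps$, together with the heavy pairs inside a single $\cB_{x_i}$. Their expected number is at most $\ell\gamma s(\eps^{-2}+R\eta^{-2})$, which is at most $\eps s/R$ by \eqref{eq_gamma}.

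\emph{Pairs from different individuals.} Let $N(a,a')=|\{v:a,a'\in A_v\}|$. If $B\in\cB_{x_i}$ and $B'\in\cB_{x_j}$ with $i\ne j$, then for any $a\in B$ and $a'\in B'$,
\[
W(B,B')\le\frac Ds\Big(\frac D\delta\Big)^{\ell-1}N(a,a') .
\]
We have $\pi_a\le Ls/|Y|=O(1/s)$, and
\[
\sum_{a,a'}N(a,a')^2=\sum_{v,v'}|A_v\cap A_{v'}|^2\le n^2R^2+4ns^2=O(s^4).
\]
Since $x_i$ and $x_j$ are independent,
\[
\EE\sum_{B\in\cB_{x_i},\,B'\in\cB_{x_j}}W(B,B')^2\le O(s^{-2})\sum_{a,a'}\pi_a\pi_{a'}N(a,a')^2=O(1).
\]
So the expected number of heavy pairs of this kind is $O(1)$, which is at most $\eps s/R$ for large $s$. Adding the three contributions proves the lemma.
\end{IEEEproof}

\subsection{Rounding and completion of the proof}

Delete all deficient blocks, and one block of each heavy pair, from the vertex set and from the edges. Let $J$ be the number of deleted blocks. Divide all edge weights by $1-2\eps$. Every remaining block now has weight at least $1$, and every remaining pair has weight at most $2\eta/(1-2\eps)\le\alpha$. By Theorem~\ref{thm_kahn}, at most $\frac{1+\eps}{1-2\eps}W$ edges cover the remaining blocks.

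Let $K^*$ consist of
\begin{itemize}
\item the labels of these edges,
\item the sets $Q_{x_1},\dots,Q_{x_\ell}$, and
\item the reserves $\rho(x_i,a)$ for all $i$ and all tests $a$ in deleted blocks of $\cB_{x_i}$.
\end{itemize}
Then $K^*$ meets every test of every $x_i$, and
\[
|K^*|\le\frac{1+\eps}{1-2\eps}\,W+6\ell\eps s+RJ .
\]
For $\eps\le1/10$ we have $(1+\eps)(1+2\eps)/(1-2\eps)\le1+7\eps$. By \eqref{eq_total} and Lemma~\ref{lem_bad}, it follows that
\[
\EE|K^*|\le\big(1+(6\ell+10)\eps\big)s .
\]

Finally, say that a \emph{conflict} occurs if, for some $i\ne j$, the individual $x_j$ equals $x_i$, lies in $Q_{x_i}$, or is one of the reserves $\rho(x_i,a)$. This has probability at most $\ell^2(1+3s)/|Y|=O(1/s)$. Hence there is an outcome without a conflict in which $|K^*|\le(1+(6\ell+11)\eps)s$. In this outcome the $x_i$ are distinct. None of them lies in $K^*$, because labels differ from all the $x_i$ and there is no conflict. So $K^*$ disguises $x_1,\dots,x_\ell$. This proves Proposition~\ref{prop_core}. \hfill$\blacksquare$

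\section{Auxiliary Results}

The first result is the fractional version, due to Kahn, of the covering theorem of Frankl, R\"odl and Pippenger.

\begin{theorem}[\cite{Kahn}; see also \cite{KahnKayll}]\label{thm_kahn}
For every integer $r\ge1$ and every $\eps>0$ there is $\alpha=\alpha(r,\eps)\in(0,1)$ with the following property. Consider a finite hypergraph with edges of size at most $r$ and non-negative edge weights of total $W$. Suppose that the edges containing any given vertex have total weight at least $1$, and that the edges containing any given two distinct vertices have total weight at most $\alpha$. Then the vertices can be covered by at most $(1+\eps)W$ edges.
\end{theorem}

Parallel edges may be merged by adding their weights, and empty edges may be dropped, so neither affects our application.

\begin{lemma}\label{lem_hom}
Let $(H_x)_{x\in X}$ be a finite non-empty family of functions from an $n$-element set $V$ to $[0,D]$, and let $\beta>0$. There is a set $Y\subseteq X$ with $|Y|\ge e^{-D^2/\beta}|X|$ such that, for $x$ uniform in $Y$, the matrix $\kappa(v,v')={\rm Cov}(H_x(v),H_x(v'))$ satisfies $\|\kappa\|_{\rm F}^2\le n^2D^3\sqrt\beta$.
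\end{lemma}
\begin{IEEEproof}
Use the inner product $\langle u,u'\rangle=\frac1n\sum_vu(v)u'(v)$ and its norm. For non-empty $Y\subseteq X$, let $\bar H_Y$ be the average of $H_x$ over $x\in Y$. Choose $Y$ to maximise $\|\bar H_Y\|^2+\beta\ln|Y|$. Comparison with $X$ gives the bound on $|Y|$.

Let $\|u\|=1$ and put $\xi_x=\langle H_x-\bar H_Y,u\rangle$, so that $|\xi_x|\le D$ and $\EE[\xi_x]=0$. Unless $\xi$ vanishes on $Y$, it splits $Y$ into non-empty sets $Y_+=\{\xi>0\}$ and $Y_-=\{\xi\le0\}$, of relative sizes $p_+$ and $p_-$. By Cauchy--Schwarz and the maximality of $Y$,
\[
(\EE|\xi_x|)^2\le\sum_\pm p_\pm\|\bar H_{Y_\pm}-\bar H_Y\|^2=\sum_\pm p_\pm\big(\|\bar H_{Y_\pm}\|^2-\|\bar H_Y\|^2\big)\le\beta\sum_\pm p_\pm\ln\frac1{p_\pm}\le\beta .
\]
Hence $\EE[\xi_x^2]\le D\sqrt\beta$ for every such $u$. This says that the positive semidefinite matrix $\kappa/n$ has largest eigenvalue at most $D\sqrt\beta$. Its trace is at most $D^2$, so the sum of its squared eigenvalues is at most $D^3\sqrt\beta$.
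\end{IEEEproof}

\section{Conclusion}

We have shown that individual testing is optimal for zero-error non-adaptive group testing with exactly $k$ infected individuals up to a population size of $(1+o(1))k^2$, and no further. The same threshold holds when a fixed number of false positives is tolerated. To first order, neither knowing $k$ exactly nor using an optimal decoder moves the threshold away from that of disjunct designs.

Our proof gives no useful bound on the $o(1)$ term, so the exact threshold for a given $k$ remains open. It is also open how quickly the number of false positives may grow before the threshold drops. By \cite{DGV} it has dropped once this number is $\omega(\ln k)$.

\end{document}
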